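\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}

\newcommand{\ZK}{\mathbb{Z}_K}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Csym}{C_{\mathrm{sym}}}

\title{Private Information Retrieval without Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Private Information Retrieval (PIR) in which the user sends nothing. Each of $N$ servers stores the same $K$ messages and transmits one answer. From the answers the user must recover one uniformly random message, whose index stays hidden from any $T$ colluding servers. This problem is known as one-round random-index PIR and, when the user must also learn nothing about the other messages, as random symmetric PIR. The order of growth of the optimal download cost was open in both versions, even for two servers.

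We determine it for long messages. For all $K$ and all $N>T$, the minimum download cost lies between $\frac14K^{T/(T+1)}$ and $(T+1)K^{T/(T+1)}$ messages. Protecting the other messages does not change this order. For two-server random symmetric PIR we place the minimum cost between $\lfloor\sqrt K\rfloor-\frac12$ and $2\sqrt K+3$, whereas the known general scheme downloads $K$ messages. We also show that messages of length polynomial in $K$ suffice to come arbitrarily close to the optimal exponent. Our schemes relate query-free retrieval to coded caching. Our main converse uses an orthogonal decomposition of the distribution of the retrieved index, which makes it independent of the number of servers.
\end{abstract}

\section{Introduction}

In the Private Information Retrieval (PIR) setting of Chor et al.~\cite{CGKS}, a database is replicated on several servers, and a user retrieves one of its messages while hiding which one. The user does so by sending correlated random queries. Queries are remarkably effective. For long messages, a download of at most $T+1$ messages gives privacy against $T$ colluding servers, however large the database is~\cite{SunJafar}. For a database of $n$ bits, two servers need only $2^{O((\log\log n)^2)}$ bits of total communication~\cite{BPP}.

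In some applications the user needs a random message rather than a particular one. Examples are the selection of an anonymous committee~\cite{GHMNY} and the delivery of a digital blind box~\cite{WU}. The user then has no input, and one may ask for a scheme in which it never speaks: every server transmits once, and the retrieved index is determined by the servers' independent random choices. Such schemes were introduced by Gentry et al.~\cite{GHMNY} and by Wang and Ulukus~\cite{WU}. Their general constructions download a constant fraction of the database. Kolby et al.~\cite{KRSY} later gave a sublinear two-server scheme and a square-root lower bound, and left a gap between the two.

In this paper, we close this gap for long messages, for any number of servers and any level of collusion. The idea is to let some servers supply side information, and to let one further server send a coded broadcast that is useful whatever side information was supplied. The next example shows the smallest interesting case.

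\begin{example}[two servers, three messages]\label{ex:intro}
Split each of $X_0,X_1,X_2$ into three packets $X_{k,0},X_{k,1},X_{k,2}$. The first server picks $a\in\mathbb{Z}_3$ at random and sends $a$ with the packets $X_{0,a},X_{1,a},X_{2,a}$. The second server picks $b\in\mathbb{Z}_3$ at random and sends $b$ with the sum $X_{b+u,v}+X_{b+v,u}$ for each of the three pairs $\{u,v\}\subset\mathbb{Z}_3$. The user retrieves $X_{a+b}$.

For instance, let $a=0$ and $b=1$. The sums are
\[
X_{1,1}+X_{2,0},\qquad X_{1,2}+X_{0,0},\qquad X_{2,2}+X_{0,1}.
\]
The first answer contains $X_{1,0}$, and it cancels the unwanted packet in each of the first two sums. So the user has all of $X_1$. Neither server learns anything about $a+b$, and the download is two messages. \hfill\rule{1.3ex}{1.3ex}
\end{example}

The two answers in this example are the cache of user $a$ and the broadcast in the coded caching scheme of Maddah-Ali and Niesen~\cite{MAN}, when each user $u$ requests the file $b+u$. We will see that a larger cache balances the two answers at about $\sqrt K$ messages each, and that a $T$-dimensional version of the scheme is order-optimal against $T$ colluding servers.

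\subsection{Our Contributions}

We consider $K$ messages replicated on $N$ servers, any $T$ of which may collude. We require perfect privacy and zero error, and we measure the download in units of one message.

First, we show that the minimum download cost is $\Theta(K^{T/(T+1)})$ for every fixed $T$ and every $N>T$. The converse covers nonlinear schemes, servers with common randomness, and schemes in which the retrieved index depends on the content of the database. It does not depend on $N$, so servers beyond the first $T+1$ can save at most a factor $4(T+1)$. The result extends to arbitrary collusion patterns.

Second, we show that the same order is optimal when the user must learn nothing about the other messages. For two servers, Wang and Ulukus~\cite{WU} found the capacity for $K\le4$, gave a general scheme of cost $K$, and left the case $K\ge5$ open. We improve on their scheme for every $K\ge5$, and determine the capacity within a factor $2+o(1)$.

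Third, we reduce the message length. The schemes above use superpolynomially many packets per message. We show that for every $\varepsilon>0$, polynomially many packets suffice for a download of $O(K^{T/(T+1)+\varepsilon})$ messages.

We do not determine the exact capacity. We also do not close the gap for very short messages, such as single bits. For these we obtain only a download of $O(K^{1-\delta})$ messages for some $\delta=\delta(T)>0$.

\subsection{Related Work}

The closest works are~\cite{GHMNY,KRSY,WU}. For a database of $n$ bits, the two-server scheme of~\cite{GHMNY} downloads about $n/2$ bits, and~\cite{KRSY} proves an $\Omega(\sqrt n)$ lower bound for two servers. The latter paper also obtains near-optimal online communication when the servers are dealt correlated randomness in advance. That resource differs from the common randomness allowed here, which every server knows in full.

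Retrieving the entry at a sum of indices held by two parties is the generalized addressing problem of simultaneous messages complexity~\cite{PRS,BGKL}. For one-bit entries it has an $\Omega(\sqrt K)$ lower bound, and an $O(K^{0.73})$ protocol when the indices lie in a binary vector space~\cite{BGKL,AL}. With random indices, that protocol is already a polynomially sublinear two-server scheme. Our converse starts from the idea behind the lower bounds of~\cite{BGKL,KT} and the cut-set bound of~\cite{MAN}: a few answers together determine many messages. What we add is a way to count these messages for any number of servers.

Our schemes use two constructions from coded caching. These are the scheme of~\cite{MAN}, and its combination with secret sharing and one-time pads due to Ravindrakumar et al.~\cite{RPKP}. For $T=1$, the schemes behind our first two theorems are these constructions applied to cyclic demands. The step in which side information cancels all but one term of a sum also underlies the Partition and Code scheme for PIR with side information~\cite{KGHES}, where the user chooses the sums. Products of caching schemes appear in~\cite{WCWC}, and caching with few packets per file is studied in~\cite{STD}, among others. To our knowledge, coded caching has not been applied to query-free retrieval before.

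\section{Problem Formulation}

We write $[n]=\{1,\dots,n\}$, and all logarithms are to base $2$. The database $X=(X_k)_{k\in\ZK}$ consists of $K\ge2$ independent messages, each uniform on $\{0,1\}^L$. It is stored on each of $N$ servers.

The servers may share a random variable $Z$ that the user does not see. Server $j$ also has a private \emph{seed} $R_j$. The variables $X,Z,R_1,\dots,R_N$ are independent and take finitely many values. For $J\subseteq[N]$, let $R_J=(R_j)_{j\in J}$. Server $j$ sends the answer
\[
A_j=f_j(X,Z,R_j).
\]
The user applies a possibly randomized decoder to $(A_1,\dots,A_N)$, and outputs an index $\Theta\in\ZK$ and a string $\hat X$. We require \emph{decodability}: $\hat X=X_\Theta$ with probability one.

\begin{definition}[$T$-privacy]
A scheme is $T$-private if $\Theta$ is uniform on $\ZK$ and independent of $(X,Z,R_J)$ for every $J\subseteq[N]$ with $|J|\le T$.
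\end{definition}

\begin{definition}[symmetric scheme]
A $T$-private scheme is symmetric if $\Theta=\theta(R_1,\dots,R_N)$ for a fixed function $\theta$ and, for every value of the seeds, $(A_1,\dots,A_N)$ is independent of $(X_k)_{k\ne\Theta}$.
\end{definition}

The \emph{download cost} of a scheme is
\begin{equation}\label{eq:cost}
D=\frac1L\sum_{j=1}^N H(A_j\mid R_j).
\end{equation}
The \emph{capacity} $C$ is the supremum of $1/D$ over all $L$ and all $T$-private schemes, for given $N>T\ge1$ and $K$. We define $\Csym$ in the same way for symmetric schemes, so $\Csym\le C$.

As in~\cite{WU}, the conditioning in~\eqref{eq:cost} lets a server include its seed in its answer at no cost. This only strengthens the converses. In all our schemes a seed has $\lceil\log K\rceil$ bits, and the answers have fixed lengths. Our bounds therefore also hold for the worst-case download used in~\cite{WU}. For $N=2$ and $T=1$, symmetric schemes are the random symmetric PIR schemes of that paper.

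\section{Main Results}

Our first theorem gives the capacity within a factor that depends only on $T$.

\begin{theorem}\label{thm:main}
For all $N>T\ge1$ and $K\ge2$,
\[
\tfrac14\,K^{T/(T+1)}\;\le\;\frac1C\;\le\;(T+1)\,K^{T/(T+1)}.
\]
The upper bound is achieved with $T+1$ servers and no common randomness.
\end{theorem}

We prove the converse in Section~\ref{sec:conv1} and give the scheme in Section~\ref{sec:ach1}. The next theorem shows that protecting the database does not change the order of the cost.

\begin{theorem}\label{thm:sym}
For fixed $T\ge1$, any $N>T$, and $K\to\infty$,
\[
\tfrac14\,K^{T/(T+1)}\le\frac1{\Csym}\le(T+1+o(1))\,K^{T/(T+1)}.
\]
For $N=2$, $T=1$ and every $K\ge4$,
\begin{equation}\label{eq:two}
\lfloor\sqrt K\rfloor-\tfrac12\;\le\;\frac1{\Csym}\;\le\;2\sqrt K+3.
\end{equation}
\end{theorem}

The proof is in Section~\ref{sec:sym}. Finally, we state our result for messages of polynomial length, which we prove in Section~\ref{sec:poly}.

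\begin{theorem}\label{thm:poly}
For every $T\ge1$ and $\varepsilon>0$ there is a constant $c\ge1$ with the following property. For all $K\ge2$ and $L\ge K^c$, there is a $T$-private scheme with $T+1$ servers and no common randomness whose answers, including the seeds, have total length at most
\[
c\,K^{T/(T+1)+\varepsilon}L\quad\text{bits}.
\]
\end{theorem}

The converse of Theorem~\ref{thm:main} holds for every $L$. Hence, for fixed $T$, the optimal download is $K^{T/(T+1)+o(1)}L$ bits whenever $\log L/\log K\to\infty$.

\section{The $T$-Privacy Problem}

\subsection{Converse for Theorem~\ref{thm:main}}\label{sec:conv1}

Fix a $T$-private scheme and an integer $s\ge1$. Keep $X$ and $Z$ fixed, and run every server $s$ times. That is, for each $j$ draw independent copies $R_j^{1},\dots,R_j^{s}$ of $R_j$, and let $A_j^{i}=f_j(X,Z,R_j^{i})$. Write $\mathbf R$ for all these seeds and $\mathbf A$ for all these answers.

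Each $\alpha\in[s]^N$ selects one run of each server, with seeds $R^\alpha=(R_1^{\alpha_1},\dots,R_N^{\alpha_N})$. The selected runs are distributed as an execution of the scheme. Let $\mathcal I\subseteq\ZK$ be the set of indices that the decoder outputs with positive probability on at least one of these $s^N$ executions. We first show that privacy forces $\mathcal I$ to be large.

We use the Efron--Stein decomposition~\cite[Sec.~8.3]{OD}. If $p$ is a function of independent variables $R_1,\dots,R_N$ with values in a Euclidean space, then the functions
\[
p_J=\sum_{J'\subseteq J}(-1)^{|J\setminus J'|}\,\E[p\mid R_{J'}],\qquad J\subseteq[N],
\]
are pairwise orthogonal, and $\E[p\mid R_J]=\sum_{J'\subseteq J}p_{J'}$.

\begin{lemma}\label{lem:many}
For every $T$-private scheme,
\[
\E|\mathcal I|\ge\Bigl(\frac1K+\frac1{s^{T+1}}\Bigr)^{-1}.
\]
\end{lemma}

\begin{proof}
Condition on any value of $(X,Z)$. Let $p(r)\in\mathbb R^K$ be the probability vector of the index output by the decoder when the seeds equal $r$.

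By $T$-privacy, $\E[p\mid R_J]$ is the constant vector $(1/K,\dots,1/K)$ whenever $|J|\le T$. Hence $\|p_\emptyset\|^2=1/K$, and $p_J=0$ for $1\le|J|\le T$. Since $p$ is a probability vector, we also have
\[
\sum_J\E\|p_J\|^2=\E\|p\|^2\le1.
\]

Consider the average $\bar p=s^{-N}\sum_\alpha p(R^\alpha)$. If $\alpha$ and $\beta$ agree exactly on the coordinates in $J$, then $R^\alpha$ and $R^\beta$ share the seeds in $J$ and are otherwise independent. Therefore
\[
\E\langle p(R^\alpha),p(R^\beta)\rangle
=\E\bigl\|\E[p\mid R_J]\bigr\|^2
=\sum_{J'\subseteq J}\E\|p_{J'}\|^2 .
\]
The fraction of pairs $(\alpha,\beta)$ that agree on all coordinates of a given set $J'$ is $s^{-|J'|}$. Averaging over all pairs gives
\[
\E\|\bar p\|^2=\sum_{J'\subseteq[N]}s^{-|J'|}\,\E\|p_{J'}\|^2\le\frac1K+\frac1{s^{T+1}}.
\]

Now $\bar p$ is a probability vector with support $\mathcal I$. The Cauchy--Schwarz inequality gives $|\mathcal I|\ge1/\|\bar p\|^2$, and Jensen's inequality gives $\E|\mathcal I|\ge1/\E\|\bar p\|^2$. This holds for every value of $(X,Z)$.
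\end{proof}

Next, we show that the answers must be long enough to carry all the messages in $\mathcal I$.

\begin{lemma}\label{lem:entropy}
For every scheme, $sD\ge\E|\mathcal I|$.
\end{lemma}

\begin{proof}
The set $\mathcal I$ is a function of $\mathbf A$. By decodability, with probability one every pair that the decoder can output on any of the $s^N$ executions is correct. So $(X_k)_{k\in\mathcal I}$ is also a function of $\mathbf A$. Given $\mathbf A$, the database thus has at most $2^{(K-|\mathcal I|)L}$ possible values, and
\[
H(X\mid\mathbf A,\mathbf R)\le(K-\E|\mathcal I|)\,L.
\]
Since $H(X\mid\mathbf R)=KL$, we obtain
\begin{align*}
L\,\E|\mathcal I|&\le I(X;\mathbf A\mid\mathbf R)\le H(\mathbf A\mid\mathbf R)\\
&\le\sum_{j=1}^N\sum_{i=1}^sH(A_j^{i}\mid R_j^{i})=sDL.\qedhere
\end{align*}
\end{proof}

\begin{corollary}[Converse of Theorem~\ref{thm:main}]\label{cor:conv}
Every $T$-private scheme has $D\ge\frac14K^{T/(T+1)}$.
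\end{corollary}

\begin{proof}
Take $s=\lceil K^{1/(T+1)}\rceil\le2K^{1/(T+1)}$. Lemma~\ref{lem:many} gives $\E|\mathcal I|\ge K/2$, and Lemma~\ref{lem:entropy} gives $D\ge K/(2s)$.
\end{proof}

\subsection{Achievability for Theorem~\ref{thm:main}}\label{sec:ach1}

Only servers $1,\dots,T+1$ transmit. The first $T$ of them each send part of a cache, and the last one sends a broadcast.

\textbf{Cache and Broadcast Scheme:} Fix an integer $1\le t\le K-1$. A \emph{label} is a tuple $S=(S_1,\dots,S_T)$ of $t$-element subsets of $\ZK$. There are $F=\binom Kt^T$ labels. We take $L$ to be a multiple of $F$, and split each message $X_k$ into equal packets $X_{k,S}$, one for each label. A \emph{group} is a tuple $U=(U_1,\dots,U_T)$ of $(t+1)$-element subsets of $\ZK$. We write $u\in U$ if $u=(u_1,\dots,u_T)$ has $u_j\in U_j$ for all $j$. In that case $U-u$ denotes the label $(U_j\setminus\{u_j\})_{j\in[T]}$.

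\emph{Step 1.} Each server $j\in[T]$ draws a uniform seed $a_j\in\ZK$. It sends $a_j$ and every packet $X_{k,S}$, $k\in\ZK$, whose label satisfies $a_j\in S_j$.

\emph{Step 2.} Server $T+1$ draws a uniform seed $b\in\ZK$. It sends $b$ and, for every group $U$, the bitwise sum
\begin{equation}\label{eq:Y}
Y_U=\sum_{u\in U}X_{b+u_1+\dots+u_T,\;U-u}.
\end{equation}

\emph{Step 3.} The user sets $\Theta=b+a_1+\dots+a_T$ and recovers $X_\Theta$.

\begin{lemma}[Achievability of Theorem~\ref{thm:main}]\label{lem:ach}
The Cache and Broadcast scheme is decodable and $T$-private, and
\[
D\le Tt+\Bigl(\frac{K-t}{t+1}\Bigr)^{T}.
\]
For $t=\lfloor K^{T/(T+1)}\rfloor$, this is at most $(T+1)K^{T/(T+1)}$.
\end{lemma}

\begin{proof}
Let $a=(a_1,\dots,a_T)$ and fix a label $S$. If $a_j\in S_j$ for some $j$, then server $j$ has sent $X_{\Theta,S}$. Otherwise, $U=(S_j\cup\{a_j\})_{j\in[T]}$ is a group, and the term $u=a$ in~\eqref{eq:Y} is $X_{\Theta,S}$. Every other term has $u_j\ne a_j$ for some $j$. Then $a_j\in U_j\setminus\{u_j\}$, so server $j$ has sent that term. The user subtracts these terms from $Y_U$ and obtains $X_{\Theta,S}$.

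The index $\Theta$ is the sum of $T+1$ independent uniform seeds. Any set of at most $T$ servers misses one of them, so the scheme is $T$-private.

Each server $j\in[T]$ sends a fraction $t/K$ of each of the $K$ messages, which amounts to $t$ messages. Server $T+1$ sends $\binom K{t+1}^T$ packets, which amounts to $\bigl(\frac{K-t}{t+1}\bigr)^T$ messages. Finally, the stated choice of $t$ satisfies $1\le t\le K-1$ and $K/(t+1)\le K^{1/(T+1)}$.
\end{proof}

The same proofs handle any collusion pattern. Let $\mathcal P$ be a family of subsets of $[N]$ that is closed under taking subsets and contains all singletons, but does not contain $[N]$. Call a scheme $\mathcal P$-private if the privacy condition holds for every $J\in\mathcal P$.

\begin{corollary}
Let $T+1$ be the size of a smallest set of servers that is not in $\mathcal P$. Then the capacity of $\mathcal P$-private schemes satisfies the bounds of Theorem~\ref{thm:main}.
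\end{corollary}

\begin{proof}
Every $\mathcal P$-private scheme is $T$-private, so Corollary~\ref{cor:conv} applies. For achievability, run the Cache and Broadcast scheme on a set of $T+1$ servers that is not in $\mathcal P$. No member of $\mathcal P$ contains this set, so every coalition misses one seed.
\end{proof}

\section{The Symmetric Privacy Problem}\label{sec:sym}

\subsection{Converse for Theorem~\ref{thm:sym}}

The general lower bound follows from $\Csym\le C$. For two servers we improve the constant, using the fact that the index is a function of the seeds.

\begin{lemma}[Converse in~\eqref{eq:two}]
Let $N=2$. Every $1$-private scheme with $\Theta=\theta(R_1,R_2)$ has $D\ge\lfloor\sqrt K\rfloor-\frac12$.
\end{lemma}

\begin{proof}
Let $D_j=H(A_j\mid R_j)/L$ and $s=\lfloor\sqrt K\rfloor$. Run the first server $s$ times, with independent seeds $\mathbf R=(R_1^1,\dots,R_1^s)$ and answers $\mathbf A$. Run the second server once. Put
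\[
\mathcal I=\{\theta(R_1^i,R_2):i\in[s]\}.
\]

By privacy against the second server, these $s$ indices are independent and uniform given $R_2$. Hence
\begin{equation}\label{eq:Ibig}
\E|\mathcal I|\ge s-\tbinom s2/K\ge s-\tfrac12.
\end{equation}
By privacy against the first server and a union bound, for every $k$ and every value $r$ of $\mathbf R$,
\begin{equation}\label{eq:spread}
\mathbb P(k\in\mathcal I\mid\mathbf R=r)\le s/K.
\end{equation}

Order the messages as $X_0,\dots,X_{K-1}$ and define
\[
\eta_k(r)=L-H(X_k\mid X_0,\dots,X_{k-1},\mathbf A,\mathbf R=r)\ge0.
\]
By the chain rule,
\begin{equation}\label{eq:eta}
\E\sum_k\eta_k(\mathbf R)=I(X;\mathbf A\mid\mathbf R)\le sD_1L.
\end{equation}
The chain rule also gives, for every fixed set $B\subseteq\ZK$,
\[
H\bigl((X_k)_{k\in B}\mid\mathbf A,\mathbf R=r\bigr)\ge\sum_{k\in B}\bigl(L-\eta_k(r)\bigr).
\]

The messages in $\mathcal I$ are determined by $(\mathbf A,A_2,\mathbf R,R_2)$, and $R_2$ is independent of $(X,\mathbf A,\mathbf R)$. Therefore
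\begin{align*}
D_2L&\ge H\bigl((X_k)_{k\in\mathcal I}\mid\mathbf A,\mathbf R,R_2\bigr)\\
&\ge L\,\E|\mathcal I|-\E\sum_{k\in\mathcal I}\eta_k(\mathbf R)\\
&\ge\bigl(s-\tfrac12\bigr)L-\frac{s^2}{K}D_1L,
\end{align*}
where the last line uses~\eqref{eq:Ibig}, \eqref{eq:spread} and~\eqref{eq:eta}. Since $s^2\le K$, we conclude that $D_1+D_2\ge s-\frac12$.
\end{proof}

\subsection{Achievability for Theorem~\ref{thm:sym}}

Following the method of~\cite{RPKP}, we replace packets by secret shares and mask the broadcast. Each mask is split among the first $T$ servers.

\textbf{Masked Cache and Broadcast Scheme:} Keep the labels and groups of Section~\ref{sec:ach1}, and put $F_0=\binom{K-1}{t}^T$. Let $\mathbb F$ be a field of characteristic two with at least $F$ elements, and assign distinct points $\xi_S\in\mathbb F$ to the labels. Each message consists of $F_0$ symbols of $\mathbb F$.

\emph{Step 1.} For each $k$, the servers form a polynomial $\phi_k$ of degree less than $F$. Its top $F_0$ coefficients are the symbols of $X_k$. Its lower $F-F_0$ coefficients are independent uniform symbols taken from the common randomness. The packets are now the shares $X_{k,S}=\phi_k(\xi_S)$. The common randomness also contains an independent uniform key $\kappa_{j,U}\in\mathbb F$ for every $j\in[T]$ and every group $U$.

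\emph{Step 2.} Each server $j\in[T]$ sends $a_j$ and its packets as before. It also sends $\kappa_{j,U}$ for every group with $a_j\in U_j$.

\emph{Step 3.} Server $T+1$ sends $b$ and, for every group $U$, the masked sum $Y_U+\sum_{j=1}^T\kappa_{j,U}$.

\begin{lemma}[Achievability of Theorem~\ref{thm:sym}]
The masked scheme is decodable, $T$-private and symmetric, and
\begin{equation}\label{eq:symcost}
D\le Tt\Bigl(\frac K{K-t}\Bigr)^{T}+T\Bigl(\frac K{t+1}\Bigr)^{T-1}+\Bigl(\frac K{t+1}\Bigr)^{T}.
\end{equation}
For $t=\lfloor K^{T/(T+1)}\rfloor$, this gives both upper bounds in Theorem~\ref{thm:sym}.
\end{lemma}

\begin{proof}
The decoder of Lemma~\ref{lem:ach} uses $Y_U$ only when $a\in U$. For these groups the user has all $T$ keys. It therefore recovers all $F$ shares of $X_\Theta$ and interpolates $\phi_\Theta$. The index is the same as before, so $T$-privacy is unchanged.

To prove symmetry, fix the seeds. Let $\Lambda$ be the set of labels with $a_j\in S_j$ for some $j$. Then $|\Lambda|=F-F_0$. The map from the lower $F-F_0$ coefficients of $\phi_k$ to its values on $\Lambda$ is a bijection, by the Vandermonde determinant. So the shares $(X_{k,S})_{S\in\Lambda}$ are uniform and independent of $X_k$. The answers are a function of the following four items:
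\begin{enumerate}
\item the polynomial $\phi_\Theta$;
\item the shares $X_{k,S}$ with $k\ne\Theta$ and $S\in\Lambda$;
\item the keys that are sent;
\item the masked sums of the groups with $a\notin U$.
\end{enumerate}
Indeed, if $a\in U$, then $Y_U$ is one share of $X_\Theta$ plus shares with labels in $\Lambda$, and all keys of $U$ are sent. The first three items are jointly independent of $(X_k)_{k\ne\Theta}$. Each sum in the fourth item contains a key that is not sent and occurs in no other sum. These sums are therefore uniform and independent of the database and of the first three items. This proves symmetry.

Each server $j\in[T]$ sends $tF$ shares and $\binom{K-1}{t}\binom K{t+1}^{T-1}$ keys. Server $T+1$ sends $\binom K{t+1}^T$ symbols. Dividing by $F_0$ gives~\eqref{eq:symcost}.

For the stated $t$ and fixed $T$, the three terms in~\eqref{eq:symcost} are at most $(T+o(1))K^{T/(T+1)}$, $TK^{(T-1)/(T+1)}$ and $K^{T/(T+1)}$. For $T=1$ and $K\ge4$, their sum is at most
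\[
\frac{K}{\sqrt K-1}+1+\sqrt K\le2\sqrt K+3.\qedhere
\]
\end{proof}

For $T=1$, the choice $t=1$ in~\eqref{eq:symcost} already gives the cost $\frac K{K-1}+1+\frac K2$. This is less than the cost $K$ of the general scheme in~\cite{WU} for every $K\ge5$.

\section{Messages of Polynomial Length}\label{sec:poly}

To reduce the number of packets, we write the seeds in a constant base $q$ and use a small caching scheme for each digit. In one digit, the wanted packet is a broadcast term plus a cached term. A direct product over the digits creates mixed terms that are expensive for every server. We avoid this by using caches of many sizes at once. The wanted packet then telescopes into terms that can each be supplied \emph{either} from the cache \emph{or} from the broadcast, and the two costs of every term have a bounded product.

\subsection{A Decomposition for One Digit}

\begin{lemma}\label{lem:digit}
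Let $m\ge1$ and $q=2^m$. There is a set $\Omega$ with $|\Omega|\le q^q$ and the following property. Let $P$ be the $\mathbb F_2$-vector space with basis $e(a,\omega)$, where $a\in[q]$ and $\omega\in\Omega$. For $0\le i<m$ there are vectors $g_i(a,\omega)\in P$, sets $\Omega_i(a)\subseteq\Omega$ and subspaces $V_i\subseteq P$ such that, for all $a$ and $\omega$:
\begin{enumerate}
\item $e(a,\omega)=\sum_{i=0}^{m-1}g_i(a,\omega)$;
\item $g_i(a,\omega)$ is a sum of basis vectors $e(a',\omega')$ with $\omega'\in\Omega_i(a)$, and $|\Omega_i(a)|\le3\cdot2^i|\Omega|/q$;
\item $g_i(a,\omega)\in V_i$, and $\dim V_i\le3q|\Omega|/2^{i+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $t_i=2^i-1$ for $0\le i<m$, and $t_m=q$. Let $\Omega$ be the set of tuples $\omega=(S_0,\dots,S_m)$ of subsets of $[q]$ with $|S_i|=t_i$. Since $S_0=\emptyset$ and $S_m=[q]$, we have $|\Omega|\le2^{qm}=q^q$. Write $\omega[i\leftarrow S]$ for the tuple obtained by replacing $S_i$ with $S$.

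For $0\le i\le m$ and $U\subseteq[q]$ of size $t_i+1$, define
\[
y_i(U,\omega)=\sum_{a'\in U}e\bigl(a',\,\omega[i\leftarrow U\setminus\{a'\}]\bigr).
\]
Let $W_i$ be the span of these vectors, so that $W_m=0$. The vector $y_i(U,\omega)$ does not depend on the entry $S_i$ of $\omega$. Hence
\[
\dim W_i\le|\Omega|\,\frac{\binom q{t_i+1}}{\binom q{t_i}}=|\Omega|\,\frac{q-t_i}{t_i+1}\le\frac{q|\Omega|}{2^i}.
\]

Now define $v_i(a,\omega)\in W_i$ by
\[
v_i(a,\omega)=
\begin{cases}
y_i(S_i\cup\{a\},\omega),&a\notin S_i,\\
0,&a\in S_i.
\end{cases}
\]
Then $v_0(a,\omega)=e(a,\omega)$ and $v_m(a,\omega)=0$. Moreover, $e(a,\omega)+v_i(a,\omega)$ is a sum of basis vectors $e(a',\omega')$ in which the entry $S'_i$ of $\omega'$ contains $a$. This is clear if $a\in S_i$. If $a\notin S_i$, the term $a'=a$ cancels, and every other term has $S_i'=(S_i\cup\{a\})\setminus\{a'\}$.

Set
\begin{gather*}
g_i=v_i+v_{i+1},\qquad V_i=W_i+W_{i+1},\\
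\Omega_i(a)=\{\omega\in\Omega:a\in S_i\cup S_{i+1}\}.
\end{gather*}
The first property holds because the sum telescopes. The second holds because $g_i=(e+v_i)+(e+v_{i+1})$ and $t_i+t_{i+1}\le3\cdot2^i$. The third follows from the bounds on $\dim W_i$ and $\dim W_{i+1}$.
\end{proof}

\subsection{Achievability for Theorem~\ref{thm:poly}}

Fix $m$, and let $q$, $\Omega$ and $P$ be as in Lemma~\ref{lem:digit}. Put $h=\lceil(\log K)/m\rceil$ and $n=Th$. Divide $[n]$ into consecutive blocks $B_1,\dots,B_T$ of size $h$. For $u\in[q]^n$, let $u^{(j)}\in[q]^h$ be its $j$-th block. Since $q^h\ge K$, there are maps $\iota:\ZK\to[q]^h$ and $\pi:[q]^h\to\ZK$ with $\pi(\iota(k))=k$ for all $k$.

Suppose first that $F=|\Omega|^n$ divides $L$. Split each message into packets $X_{k,\boldsymbol\omega}$, where $\boldsymbol\omega\in\Omega^n$. For $b\in\ZK$, define an $\mathbb F_2$-linear map $\Phi_b:P^{\otimes n}\to\mathbb F_2^{L/F}$ by
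\[
\Phi_b\Bigl(\bigotimes_{\ell=1}^ne(u_\ell,\omega_\ell)\Bigr)
=X_{b+\pi(u^{(1)})+\dots+\pi(u^{(T)}),\;\boldsymbol\omega}.
\]
For each $\mathbf i\in\{0,\dots,m-1\}^n$, define $T+1$ costs:
\[
d_j(\mathbf i)=K\prod_{\ell\in B_j}\frac{3\cdot2^{i_\ell}}{q}\quad(j\in[T]),\qquad
d_{T+1}(\mathbf i)=\prod_{\ell=1}^n\frac{3q}{2^{i_\ell+1}}.
\]

\textbf{Telescoping Scheme:} The seeds $a_1,\dots,a_T,b$ and the index $\Theta$ are as in Section~\ref{sec:ach1}, and every server sends its seed. Let $u^*=(\iota(a_1),\dots,\iota(a_T))\in[q]^n$. Server $j\in[T]$ knows the block $B_j$ of $u^*$.

\emph{Step 1.} Each $\mathbf i$ is assigned in advance to a server $j\in[T+1]$ that minimizes $d_j(\mathbf i)$. This assignment does not depend on the seeds.

\emph{Step 2.} If $\mathbf i$ is assigned to a server $j\in[T]$, that server sends every packet $X_{k,\boldsymbol\omega}$, $k\in\ZK$, with $\omega_\ell\in\Omega_{i_\ell}(u^*_\ell)$ for all $\ell\in B_j$.

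\emph{Step 3.} If $\mathbf i$ is assigned to server $T+1$, that server sends the values of $\Phi_b$ on a fixed basis of $V_{i_1}\otimes\dots\otimes V_{i_n}$.

\begin{lemma}\label{lem:tele}
The Telescoping scheme is decodable and $T$-private. It uses $F\le(qK)^{qT}$ packets per message. Apart from the seeds, its answers have total length at most
\[
\bigl(\tfrac92m^T\bigr)^{h}\,K^{T/(T+1)}L\quad\text{bits}.
\]
\end{lemma}

\begin{proof}
By the first property in Lemma~\ref{lem:digit}, for every $\boldsymbol\omega\in\Omega^n$,
\[
X_{\Theta,\boldsymbol\omega}=\sum_{\mathbf i}\Phi_b(G_{\mathbf i}),
\qquad\text{where}\quad
G_{\mathbf i}=\bigotimes_{\ell=1}^ng_{i_\ell}(u^*_\ell,\omega_\ell).
\]
The user knows all the seeds, so it knows each tensor $G_{\mathbf i}$. It remains to compute $\Phi_b(G_{\mathbf i})$.

Suppose that $\mathbf i$ is assigned to a server $j\in[T]$. By the second property, $\Phi_b(G_{\mathbf i})$ is a known sum of packets $X_{k,\boldsymbol\omega'}$ with $\omega'_\ell\in\Omega_{i_\ell}(u^*_\ell)$ for all $\ell$. Server $j$ has sent all such packets. Suppose instead that $\mathbf i$ is assigned to server $T+1$. By the third property, $G_{\mathbf i}\in V_{i_1}\otimes\dots\otimes V_{i_n}$, so $\Phi_b(G_{\mathbf i})$ is a known sum of values sent by that server. This proves decodability. Privacy holds as in Lemma~\ref{lem:ach}.

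By the size bounds in Lemma~\ref{lem:digit}, serving $\mathbf i$ costs server $j$ at most $d_j(\mathbf i)L$ bits. The product of the costs does not depend on $\mathbf i$:
\[
\prod_{j=1}^{T+1}d_j(\mathbf i)=K^T\bigl(\tfrac92\bigr)^{n}.
\]
The smallest cost is at most the geometric mean, which is at most $K^{T/(T+1)}(9/2)^h$. Summing over the $m^{Th}$ choices of $\mathbf i$ gives the bound on the length. Finally, $q^h\le qK$, so $F\le q^{qTh}\le(qK)^{qT}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Let $\gamma=\frac92m^T$, and choose $m$ so large that $(\log\gamma)/m\le\varepsilon$. Since $h\le(\log K)/m+1$, we have $\gamma^h\le\gamma K^\varepsilon$. Since $q\le K^m$, we have $F\le K^{(m+1)qT}$.

If $L\ge K^{(m+1)qT}$, pad the messages with zeros to the next multiple of $F$. This at most doubles their length, and it is harmless because the scheme decodes correctly for every content of the database. The seeds add at most $(T+1)L$ bits. By Lemma~\ref{lem:tele}, the theorem holds with
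\[
c=\max\{(m+1)qT,\;2\gamma+T+1\}.\qedhere
\]
\end{proof}

Grouping messages into blocks gives a polynomial saving for every message length. For $T=1$ and short messages, a better exponent follows from~\cite{AL}.

\begin{corollary}
For every $T\ge1$ there is $\delta>0$ such that, for all $K\ge2$ and $L\ge1$, some $T$-private scheme with $T+1$ servers downloads $O(K^{1-\delta}L)$ bits. The implied constant depends only on $T$.
\end{corollary}

\begin{proof}
Take $c$ from Theorem~\ref{thm:poly} with $\varepsilon=1/(2T+2)$, and let $K'=\lceil K^{1/(c+1)}\rceil$. For $0\le k'<K'$, form a block containing the messages $X_{\lfloor y/K'\rfloor}$ for all integers $y$ with $k'K\le y<(k'+1)K$. Each block has at most $\lceil K/K'\rceil+1$ messages. Pad the blocks to a common length $L'\ge(K')^c$ with $L'=O(KL/K')$.

Run the scheme of Theorem~\ref{thm:poly} on the $K'$ blocks. It is correct and private for every content of the blocks. On receiving block $k'$, the user draws $y$ uniformly from the range above and outputs $X_{\lfloor y/K'\rfloor}$. From the view of any $T$ servers, $y$ is uniform on $\{0,\dots,KK'-1\}$, so the output index is uniform. The download is at most $c(K')^{1-\varepsilon}L'=O(K^{1-\delta}L)$ bits, with $\delta=\varepsilon/(c+1)$.
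\end{proof}

\section{Conclusion}

We studied the retrieval of a random message from replicated servers that receive no queries. Against $T$ colluding servers, the optimal download cost for long messages is of order $K^{T/(T+1)}$. This order does not depend on the number of servers, on common randomness, or on whether the other messages are protected. Without the last requirement, the optimal exponent can be approached with messages of polynomial length. In the two-server case, this determines the cost of one-round random-index PIR with long messages up to a constant factor, and the capacity of random symmetric PIR up to a factor $2+o(1)$. The exact leading constant, its dependence on $T$, and the optimal exponent for one-bit messages are not determined by our results.

\end{document}
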